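# From the Anderson impurity model to the Kondo model: a Schrieffer–Wolff transformation without truncation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the Kondo model from the Anderson impurity model with rigorous error bounds. The impurity levels may lie inside the band, and the bounds are uniform in the band width and in $U$. The small parameter is $\Gamma/\Delta$, where $\Delta$ is the renormalized charge excitation energy. We first eliminate the hybridization exactly on all states below a fixed fraction of $\Delta$. The induced interaction, including all many-body terms, is free of poles and is cut off at $\Delta$. We then show that this interaction can be replaced by an ordinary Kondo exchange plus potential scattering. For every $\delta>0$ and sufficiently small $\Gamma/\Delta$, the free energies of the two models differ by at most $C\Delta\,(\max(T,T_K)/\Delta)^{2-\delta}$, with a corresponding bound for the equilibrium states. The error is therefore exponentially small even in units of the Kondo temperature $T_K$.

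## 1 Introduction

The Anderson model [1] describes a correlated orbital hybridized with a conduction band,

$$H_A=\sum_{k,\sigma}\epsilon_k:\!c^\dagger_{k\sigma}c_{k\sigma}\!:+\,\epsilon_d\sum_\sigma d^\dagger_\sigma d_\sigma+U d^\dagger_+d^\dagger_-d_-d_++\sum_{k,\sigma}V_k(c^\dagger_{k\sigma}d_\sigma+{\rm h.c.}).\tag{1.1}$$

When the orbital is singly occupied, one usually replaces (1.1) by the Kondo model, following Schrieffer and Wolff [2]. Their generator has poles if an impurity level lies in the band. It also leaves the band width as the cutoff of the exchange, whereas Haldane [3] found that the cutoff is set by the charge excitation energy.

Kehrein and Mielke [4] addressed both defects with Wegner's flow equations [5]. They obtained an exchange with renormalized levels, the expected cutoff and only logarithmic singularities. To close the equations they discarded the higher interactions, and they pointed out that they had no estimate for the effect of this step. Such an estimate has to be very precise. A truncation at finite order leaves an error that is a power of the dimensionless exchange $g$, while $T_K$ is exponentially small in $1/g$.

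To our knowledge later work has not supplied this estimate. Poirot [6] removed the terms linear in the band operators exactly, but only for an empty band. The resummation of Chan and Gulácsi [7] and the flow equations of Krones and Uhrig [8] come without error bounds. The rigorous theory of Bravyi, DiVincenzo and Loss [9] needs a spectral gap between the sectors, and there is none here. The evidence for the equivalence of the two models comes from perturbation theory [3], from numerical calculations [10, 11], and from the Bethe ansatz for a linear band with constant hybridization [12].

In this paper we prove the equivalence. Let $\Delta$ be the renormalized charge excitation energy, defined in (4.1). For small $\Gamma/\Delta$ and a hybridization that is regular at the Fermi level, we construct a Kondo model with cutoff $\Delta$ such that the impurity free energies satisfy

$$|F_A(T)-F_K(T)|\le C\Delta\left(\frac{\max(T,T_K)}{\Delta}\right)^{2-\delta},\qquad 0<T\le\Delta.\tag{1.2}$$

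Its couplings do not depend on $T$. Up to $O(g^2)$ they are the Schrieffer–Wolff couplings with renormalized levels. The precise statements are Theorems 1 and 2.

We do not try to rotate resonant terms away. We dress them until they annihilate all low-energy states of the interacting Hamiltonian, and then delete them. Several ingredients are borrowed. Filtering with the exact time evolution is familiar from quasi-adiabatic continuation [13]. Reducing a Hamiltonian scale by scale goes back to [14, 15], and for bosonic fields it was made rigorous by Bach, Fröhlich and Sigal [16]. The second-order terms are those of poor man's scaling [17, 3]. The last step implements the argument of Wilson and Polchinski [14, 18] that irrelevant couplings can be absorbed into marginal ones.

Section 2 introduces equivalent Hamiltonians and a norm that measures locality. Section 3 contains the basic transformation. We use it in section 4 to eliminate the hybridization and in section 5 to reach the Kondo scale. Sections 6 and 7 compare the results with other methods, and section 8 contains the conclusions.

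## 2 Equivalent Hamiltonians and local operators

We work in the thermodynamic limit with $\epsilon_F=0$ and $k_B=1$. We assume that $J(\epsilon)=\sum_kV_k^2\delta(\epsilon-\epsilon_k)$ is a bounded function supported in $[-D,D]$, and put $\Gamma=\pi\sup J$. Only the orbitals

$$\psi^\dagger_\sigma(f)=\sum_kV_kf(\epsilon_k)c^\dagger_{k\sigma},\qquad\{\psi_\sigma(f),\psi^\dagger_\sigma(f')\}=\langle f,f'\rangle=\int J\bar ff'\,d\epsilon$$

couple to the impurity, and we omit the others. The projectors on the empty, singly and doubly occupied impurity are $Q_1$, $P$ and $Q_2$. Normal ordering and $\langle\cdot\rangle_0$ refer to the Fermi sea and leave impurity operators untouched.

All Hamiltonians are sums of the band Hamiltonian $H_0$ and an even self-adjoint element of the norm-closed algebra generated by $\psi$ and $d$. All our operations preserve spin rotation invariance and charge conservation.

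**Equivalence**

At each $\beta=1/T$ such a Hamiltonian has a unique equilibrium (KMS) state $\omega_H$. It also has a free energy $F_H$, measured from that of the free band. We use the following standard facts [19, 20]. For self-adjoint $N$, the Pinsker and Golden–Thompson inequalities give

$$\tfrac12\|\omega_H-\omega_{H-N}\|^2\le\beta\big(F_H-F_{H-N}-\omega_H(N)\big)\le\ln\omega_H(e^{\beta N})-\beta\omega_H(N).\tag{2.1}$$

Furthermore

$$|F_H-F_{H-N}|\le\|N\|,\qquad\|\omega_H-\omega_{H-N}\|\le\beta\|N\|.\tag{2.2}$$

Write $\tau_tA=e^{itH}Ae^{-itH}$. The *energy transfers* of $A$ are the frequencies $\nu$ of its Fourier components $e^{i\nu t}$. If they are all at most $\nu_0$, then $A$ raises the energy by at most $\nu_0$, and

$$\omega_H(A^\dagger A)\le e^{\beta\nu_0}\omega_H(AA^\dagger).\tag{2.3}$$

Let $\Pi_H(E)$ project on the states with energy less than $\inf{\rm spec}\,H+E$. We call $H$ and $H'$ *equivalent below $E$ with constant $\mu$* if there is a unitary $W$ in the algebra such that

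$$W\Pi_H(E)W^\dagger=\Pi_{H'}(E),\qquad(WH-H'W)\Pi_H(E)=0,\tag{2.4}$$

$$\beta|F_H-F_{H'}|+\|\omega_H(W^\dagger\cdot W)-\omega_{H'}\|\le\mu e^{-\beta E/2}\quad\text{for all }\beta>0.\tag{2.5}$$

Equivalences can be composed, with the smaller $E$ and the sum of the constants. A rotation $H\to e^\eta He^{-\eta}$, with $\eta=-\eta^\dagger$ and $[H,\eta]$ in the algebra, is an equivalence with $\mu=0$. For Hamiltonians on the range of $P$, we extend states by zero and unitaries by the identity.

We call $A$ *inert below $E$ with size $s$* if

$$\|A\|\le s,\qquad A\Pi_H(E)=0,\qquad\omega_H(A^\dagger A)\le s^2e^{-\beta E}\quad\text{for all }\beta.$$

By (2.3), an operator whose transfers are all at most $-E$ is inert below $E$ with size $\|A\|$. Sums, time averages and left multiples of inert operators are inert, with the obvious sizes.

**Lemma 1.** *Let $N=N^\dagger$ be inert below $2E$ with size $s\le E/2$. Then $H$ and $H-N$ are equivalent below $E$, with $W=1$ and $\mu\le Cs/E$.*

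*Proof.* The two operators coincide on the range of $\Pi_H(2E)$. On its complement $H-N\ge\inf{\rm spec}\,H+2E-s$. This gives (2.4). The right-hand side of (2.1) is at most $\frac12\beta^2e^{\beta s}\omega_H(N^2)\le\frac12(\beta s)^2e^{-3\beta E/2}$, and $|\omega_H(N)|\le se^{-\beta E}$. This gives (2.5). ∎

**The local norm**

Fix an integer $n\ge6$. At an energy scale $\Lambda$ define

$$|u|_\Lambda=\max_{j\le n}\sup_\epsilon\,(1+|\epsilon|/\Lambda)^n\Lambda^j|u^{(j)}(\epsilon)|,\qquad p_\Lambda(f)=(\Gamma\Lambda)^{-1/2}\sup_{|u|_\Lambda\le1}|\langle f,u\rangle|.$$

For $A$ of definite fermion parity, let $\mathcal L_\Lambda(A)$ be the smallest number such that

$$\|[\psi^\#_\sigma(f),A\}\|\le\mathcal L_\Lambda(A)\,p_\Lambda(f)\quad\text{for all }f,\sigma.\tag{2.6}$$

Here $\psi^\#$ is $\psi$ or $\psi^\dagger$, and the bracket is the graded commutator. We put $\|A\|_\Lambda=\|A\|+\mathcal L_\Lambda(A)$. This norm is complete, and it is submultiplicative by the Leibniz rule. Impurity operators have $\mathcal L_\Lambda=0$, and $\|\psi^\#(u)\|_\Lambda\le2\sqrt{\Gamma\Lambda}\,|u|_\Lambda$.

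We shall lower the scale in steps $\Lambda\to\Lambda'=\Lambda/L$, with a large fixed $L$. Constants $c,C$ may depend on $n$ and $L$, but never on $J,D,U,\epsilon_d,\Lambda$ or $T$. Constants $C_0$ are also independent of $L$. The small parameter is always chosen last. The norms at $\Lambda$ and $\Lambda'$ differ by at most a factor $C$.

We need a basis adapted to $p_\Lambda$. For $\ell=1,3,9,\dots$ divide $[-\ell\Lambda/2,\ell\Lambda/2]$ into $\ell^2$ equal cells. Let $\mathcal F_\ell$ consist of the functions that are polynomials of degree less than $n$ on each cell and vanish outside. These spaces are nested, have dimension at most $n\ell^2$, and have a dense union. Choose an orthonormal basis $e_i$ adapted to this sequence.

By Taylor's theorem, every $u$ with $|u|_\Lambda\le1$ lies within $C_0\sqrt{\Gamma\Lambda}\,\ell^{1/2-n}$ of $\mathcal F_\ell$. Hence $p_\Lambda(e_i)\le C_0\ell^{1/2-n}$ for $e_i\perp\mathcal F_\ell$, and

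$$\sum_ip_\Lambda(e_i)\le C_0,\qquad\sum_{e_i\perp\mathcal F_\ell}p_\Lambda(e_i)\le C_0\ell^{3-n}.\tag{2.7}$$

Let $A$ be even, and average it over conjugation by each Majorana operator of the modes $e_i\perp\mathcal F_\ell$. The result $A_{(\ell)}$ involves only the impurity and the modes in $\mathcal F_\ell$. Each average is a contraction, and by (2.6) it moves $A$ by at most $\mathcal L_\Lambda(A)p_\Lambda(e_i)$. Therefore

$$\|A-A_{(\ell)}\|\le C_0\ell^{3-n}\|A\|_\Lambda.\tag{2.8}$$

**Cutting off an operator**

Fix a smooth even function $0\le\chi\le1$ that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$, and such that $\sqrt{1-\chi}$ is smooth. Put $\chi_\lambda(\epsilon)=\chi(\epsilon/\lambda)$.

For a function $0\le v\le1$, let $\mathcal C[v]$ replace each $\psi^\#(f)$ in a normal-ordered monomial by $\psi^\#(vf)$. This map does not increase the operator norm. Indeed, it is the homomorphism $\psi(f)\to\psi(vf)+\psi'(\sqrt{1-v^2}f)$, with an auxiliary band $\psi'$, followed by the expectation in the Fermi sea of $\psi'$. It satisfies

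$$[\psi^\#(f),\mathcal C[v]A\}=\mathcal C[v]\,[\psi^\#(vf),A\}.\tag{2.9}$$

Write $\mathcal C_\lambda=\mathcal C[\chi_\lambda]$. For $\lambda=\Lambda'$ or $\Lambda'/10$ we have $|\chi_\lambda u|_{\Lambda'}\le C_0|u|_\Lambda$, and so $p_\Lambda(\chi_\lambda f)\le C_0L^{-1/2}p_{\Lambda'}(f)$. For large $L$ this gives

$$\|\mathcal C_\lambda A\|_{\Lambda'}\le\|A\|_\Lambda.\tag{2.10}$$

**Counting orders**

Let $\theta\le1$ be a small parameter. In *plain counting* we set $\|A\|_{[m]}=\theta^{-m}\|A\|_\Lambda$. In *graded counting* we split $A=A_{\rm d}+A_{\rm o}$ into its diagonal and off-diagonal parts with respect to $P$, and set

$$\|A\|_{[m]}=\begin{cases}\theta^{-m}\|A_{\rm d}\|_\Lambda+\theta^{-m-1}\|A_{\rm o}\|_\Lambda,&m\text{ even},\\ \theta^{-m}\|A_{\rm o}\|_\Lambda+\theta^{-m-1}\|A_{\rm d}\|_\Lambda,&m\text{ odd}.\end{cases}$$

The second rule records that odd orders in the hybridization are off-diagonal. With either rule,

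$$\|AA'\|_{[m+m']}\le\|A\|_{[m]}\|A'\|_{[m']},\qquad\|A\|_{[m]}\le\|A\|_{[m+1]}.$$

## 3 Removing high-energy terms

Consider

$$H=H_*+B,\qquad H_*=H_0+e+E_1Q_1+E_2Q_2,\qquad\|B\|_{[1]}\le C\Lambda,$$

with arbitrary real $e,E_1,E_2$. Let $\tau^*_t$ be the time evolution of $H_*$.

Since $p_\Lambda(e^{it\epsilon}f)\le C(1+\Lambda|t|)^np_\Lambda(f)$, the evolution $\tau^*_t$ increases our norms at most polynomially. The unitary $\mathcal U(t)=e^{itH}e^{-itH_*}$ obeys

$$[\psi^\#(f),\mathcal U(t)]=i\int_0^t\mathcal U(s)\,[\psi^\#(f),\tau^*_sB]\,\mathcal U(s)^\dagger\mathcal U(t)\,ds,$$

so $\|\mathcal U(t)\|_\Lambda$ is polynomially bounded too. For two perturbations $B_1,B_2$ one has

$$\mathcal U_1(t)-\mathcal U_2(t)=i\int_0^t\mathcal U_1(s)\,\tau^*_s(B_1-B_2)\,\mathcal U_2(s)^\dagger\mathcal U_2(t)\,ds.\tag{3.1}$$

Thus $\mathcal U(t)$ is Lipschitz in $B/\Lambda$, with a polynomially bounded constant. The choice $B_{1,2}=B_{\rm d}\pm B_{\rm o}$ shows that $\mathcal U(t)_{\rm o}$ carries a factor $\theta$. With either counting rule we conclude

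$$\|\tau_tA\|_{[m]}\le C(1+\Lambda|t|)^C\|A\|_{[m]}.\tag{3.2}$$

Let $\lambda$ be a fixed fraction of $\Lambda$. The following *lowering operators* $b$ reduce the energy $H_*$ by at least $\lambda$:

- $(\Gamma\Lambda)^{-1/2}\psi_\sigma(u)$ with $u$ supported in $\epsilon\ge\lambda$, and $(\Gamma\Lambda)^{-1/2}\psi^\dagger_\sigma(u)$ with $u$ supported in $\epsilon\le-\lambda$, where $|u|_\Lambda\le1$. These have order 0.
- $\theta X_{a\sigma}$, provided $E_a\ge\lambda$, where $X_{1\sigma}=d^\dagger_\sigma Q_1$ and $X_{2\sigma}=d_\sigma Q_2$. These have order 1.

We want to remove even self-adjoint terms of three kinds:

$${\rm(i)}\ \ G=\sum_i(A_ib_i+{\rm h.c.}),\qquad{\rm(ii)}\ \ G=\sum_i(b_i^\dagger A_ib_i'+{\rm h.c.}),\qquad{\rm(iii)}\ \ G=A-\mathcal C_\lambda A.$$

In cases (i) and (ii) let $|G|_m=\sum_i\|A_i\|_{[m-m_i]}$, where $m_i$ is the total order of the lowering operators in the $i$-th term. In case (iii) $A$ is even and self-adjoint, and $|G|_m=\|A\|_{[m]}$.

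**Lemma 2.** *Let $|G|_1\le C\Lambda$ and let $\theta$ be small. Then $H$ is equivalent below $\lambda/8$ to $H-G+\mathcal E$, with $\mu+\|W-1\|\le C\theta|G|_1/\Lambda$. For $m\ge1$,*

$$\|\mathcal E\|_{[m+1]}\le C|G|_m\ \text{ in cases (i), (iii)},\qquad\|\mathcal E\|_{[m+2]}\le C|G|_m\ \text{ in case (ii)}.\tag{3.3}$$

*Suppose in addition that we use plain counting and only band lowering operators. Let $B$ and $(A_i)$ or $A$ depend on a parameter $y$, vanish at $y=0$, and have Lipschitz constant $C\Lambda$. Then $\mathcal E$ has Lipschitz constant $C\theta\Lambda$ on $\|y\|\le\theta$.*

*Proof.* We first dress the lowering operators. Let $h$ be a fixed smooth function of $\nu/\lambda$, equal to 0 for $\nu\le-\lambda$ and to 1 for $\nu\ge-\lambda/2$. Write $h'(\nu)=\int\varphi_1(t)e^{i\nu t}dt$, so that $\varphi_1$ is a Schwartz function of $\lambda t$. Define

$$\tilde b=\int dt\,\varphi_1(t)\,\frac{b-\tau_tb}{it}.$$

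This multiplies the component with transfer $\nu$ by $1-h(\nu)$. Hence $\tilde b$ is inert below $\lambda/2$. The same formula with $\tau^*$ in place of $\tau$ returns $b$ itself. Duhamel's formula therefore gives

$$r:=b-\tilde b=\int dt\,\frac{\varphi_1(t)}{t}\int_0^tds\;\tau_s[B,\tau^*_{t-s}b].\tag{3.4}$$

By (3.2), $\|r\|_{[m+1]}\le C\|b\|_{[m]}$.

*Case (i).* Put $Z=\sum_iA_i\tilde b_i$ and

$$G'=Z+Z^\dagger=G-\sum_i(A_ir_i+{\rm h.c.}).$$

Then $\|G-G'\|_{[m+1]}\le C|G|_m$, and $Z$ is inert below $\lambda/2$ with size $C\theta|G|_1$. Write $\chi(8\nu/\lambda)=\int\varphi_0(t)e^{i\nu t}dt$ and define

$$N=\int dt\,\varphi_0(t)\,\tau_tG',\qquad\eta=-i\int dt\,\varphi_0(t)\int_0^tds\,\tau_sG'.$$

Then $\eta$ is anti-Hermitian and $[H,\eta]=G'-N$. By (3.2), $\|N\|_{[m]}+\Lambda\|\eta\|_{[m]}\le C|G|_m$.

We have $N=Z_0+Z_0^\dagger$, where $Z_0=\int\varphi_0\,\tau_tZ\,dt$ is inert below $\lambda/2$ and has transfers in $[-\lambda/4,\lambda/4]$. Consequently

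$$Z_0^\dagger\Pi_H(\lambda/4)=\Pi_H(\lambda/2)Z_0^\dagger\Pi_H(\lambda/4)=0,\qquad\omega_H(Z_0Z_0^\dagger)\le e^{\beta\lambda/4}\omega_H(Z_0^\dagger Z_0).$$

So $N$ is inert below $\lambda/4$. By Lemma 1, $H$ is equivalent below $\lambda/8$ to

$$e^\eta(H-N)e^{-\eta}=H-G'-(e^\eta Ne^{-\eta}-N)-\int_0^1\big(e^{s\eta}(G'-N)e^{-s\eta}-(G'-N)\big)ds.\tag{3.5}$$

Since $\|e^{s\eta}-1\|_{[1]}\le C$, the last two terms satisfy (3.3).

*Case (ii).* The operator $N=\sum_i(\tilde b_i^\dagger A_i\tilde b_i'+{\rm h.c.})$ is inert below $\lambda/2$. Lemma 1 lets us pass to

$$H-N=H-G+G_1-\sum_i(r_i^\dagger A_ir_i'+{\rm h.c.}),\qquad G_1=\sum_i(r_i^\dagger A_ib_i'+r_i'^\dagger A_i^\dagger b_i+{\rm h.c.}).$$

The terms with two factors $r$ satisfy (3.3). The term $G_1$ is of kind (i), with $|G_1|_{m+1}\le C|G|_m$. We remove it by applying case (i) to $H-N$.

*Case (iii).* Let $\zeta_\pm$ be the restrictions of $\sqrt{1-\chi_\lambda}$ to $\pm\epsilon>0$. Let $b_i$ run through $\psi_\sigma(\zeta_+e_i)$ and $\psi^\dagger_\sigma(\zeta_-e_i)$. Differentiating $\mathcal C[1-s(1-\chi_\lambda)]A$ with respect to $s$ gives

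$$G=\sum_i(A_ib_i+{\rm h.c.}),\qquad A_i=\int_0^1ds\;\mathcal C[1-s(1-\chi_\lambda)]\,[A,b_i^\dagger].$$

For polynomials $A$ this is the product rule. It extends to our $A$ because the matrix elements of both sides between Slater determinants are norm continuous in $A$.

These $b_i$ need not have a finite local norm, but (3.4) still holds. For $Y=A$ or $B$ we have

$$\|[Y,\psi^\#(f)]\|\le\mathcal L_\Lambda(Y)\,p_\Lambda(f),\qquad\mathcal L_\Lambda([Y,\psi^\#(f)])\le2\mathcal L_\Lambda(Y)\|f\|,$$

where the second bound is the Jacobi identity. Both hold for the diagonal and off-diagonal parts separately. Hence $\|A_i\|_{[m]}\le C\|A\|_{[m]}$ and $\|r_i\|_{[1]}\le C$. In both bounds the operator-norm contribution carries an extra factor $p_\Lambda(e_i)$.

Every term in the Leibniz rule contains at least one operator norm. Therefore $\|A_ir_i\|_{[m+1]}\le Cp_\Lambda(e_i)\|A\|_{[m]}$, which is summable by (2.7). Also, $Z=\sum_iA_i\tilde b_i$ converges in operator norm and is inert with size $C\theta|G|_1$, and $\|G\|_{[m]}\le C\|A\|_{[m]}$ by (2.9). These are the only facts used in case (i), so that proof applies.

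For the last assertion, note that each term of $\mathcal E$ is an integral of products with at least two factors that vanish at $y=0$. All factors are Lipschitz in $y$, by (3.1) and the exponential series. The estimates above, applied to differences, give the claim. ∎

## 4 Elimination of the hybridization

Put $I_\pm(E)=\int_E^\infty J(\pm\epsilon)\,d\epsilon/\epsilon$. We define the renormalized excitation energies of the empty and doubly occupied states by self-consistency conditions of Haldane's type,

$$\begin{aligned}\Delta_1&=-\epsilon_d-2I_-(\Delta_1)+I_+(\Delta_1)+I_-(\Delta_2),\\ \Delta_2&=\epsilon_d+U-2I_+(\Delta_2)+I_+(\Delta_1)+I_-(\Delta_2).\end{aligned}\tag{4.1}$$

The Kondo regime is the set of parameters for which (4.1) has a positive solution with $\Gamma/\Delta$ small, where $\Delta=\min(\Delta_1,\Delta_2)$. The shifts in (4.1) may be much larger than $\Delta$.

For real $u$ let $\Psi^\dagger_{1\sigma}(u)=-\psi_\sigma(u)$ and $\Psi^\dagger_{2\sigma}(u)=\psi^\dagger_\sigma(u)$, and put $s_1=-1$, $s_2=1$. The hybridization consists of two channels, $V_1(1)+V_2(1)$, where

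$$V_a(u)=\sum_\sigma\big(\Psi^\dagger_{a\sigma}(u)X_{a\sigma}+{\rm h.c.}\big).$$

The operator $\Psi^\dagger_aX_a$ changes the energy $H_*$ by $\xi_a(\epsilon)=s_a\epsilon-E_a$.

We descend through the scales $\Lambda=L^j\Delta$ down to $\Lambda=\Delta$, using graded counting with $\theta=\sqrt{\Gamma/\Lambda}$. Channel $a$ is called *open* if $\Delta_a\le\Lambda/2$. We show by induction that $H_A$ is equivalent below $c\Lambda$ to

$$H(\Lambda)=H_*+\sum_{a\ \rm open}V_a(\chi_\Lambda)+K+R,\tag{4.2}$$

where

$$|E_a-\Delta_a|\le C\Gamma\big(1+\ln(\Lambda/\Delta)\big),\qquad\|R\|_{[3]}\le C\Lambda.\tag{4.3}$$

Here $K$ commutes with $P$ and has a bounded number of terms. Each is an impurity operator times a normal-ordered bilinear in the orbitals $\chi_{\Lambda/10}$ and $\chi_{\Lambda/10}/\xi_a$. The index $a$ refers to a closed channel, and $E_a$ in $\xi_a$ is frozen at its value in the closing step. That value is at least $2\Lambda/5$, so $\|K\|_\Lambda\le C\Gamma$.

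We start at a scale $\Lambda\ge\max(D,2\Delta_1,2\Delta_2)$. There (4.2) is (1.1), with $K=R=0$, $E_1=-\epsilon_d$ and $E_2=\epsilon_d+U$.

**One step**

For small $\Gamma/\Delta$, (4.3) implies $|E_a-\Delta_a|\le\Lambda'/10$. For each open channel we choose a function $v_a$:

- If the channel is still open at $\Lambda'$, then $|E_a|\le3\Lambda'/5$. We take $v_a=\chi_{\Lambda'}$.
- If it closes, then $E_a\ge2\Lambda'/5$. We take the resonant part $v_a=\chi_\Lambda\,\chi(4\xi_a/E_a)$, which is supported in $s_a\epsilon\ge\Lambda'/5$.

In both cases $|\xi_a|\ge\Lambda'/10$ on the support of $\chi_\Lambda-v_a$. The generator

$$\eta=\sum_{a\ {\rm open},\,\sigma}\Big(\Psi^\dagger_{a\sigma}\Big(\frac{\chi_\Lambda-v_a}{\xi_a}\Big)X_{a\sigma}-{\rm h.c.}\Big)$$

therefore has $\|\eta\|_{[1]}\le C$. With $V=\sum V_a(\chi_\Lambda)$ and $V'=\sum V_a(v_a)$, it satisfies $[\eta,H_*]=V'-V$. Thus

$$e^\eta H(\Lambda)e^{-\eta}=H_*+V'+K+\tfrac12[\eta,V+V']+e^\eta Re^{-\eta}+\mathcal E_0,\qquad\|\mathcal E_0\|_{[3]}\le C\Lambda.$$

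We now apply Lemma 2 three times, with $\lambda=\Lambda'/10$. The term $V_a(v_a)$ of a closing channel is of kind (ii), and we remove it. By case (iii) we replace $K+\frac12[\eta,V+V']$ by its image under $\mathcal C_\lambda$. Finally we do the same with $R$.

To evaluate the commutator, use $X_aX_{a'}=0$, $X_1X_2^\dagger=0$, $\sum_\sigma X_{a\sigma}X^\dagger_{a\sigma}=P$ and $\sum_\sigma X^\dagger_{a\sigma}X_{a\sigma}=2Q_a$. Its expectation in the Fermi sea is

$$\big\langle\tfrac12[\eta,V+V']\big\rangle_0=\sum_{a\ \rm open}\Big(P\int_{s_a\epsilon<0}-\;2Q_a\int_{s_a\epsilon>0}\Big)\,J\,\frac{\chi_\Lambda^2-v_a^2}{\xi_a}\,d\epsilon.\tag{4.4}$$

We absorb this into $H_*$.

The normal-ordered part is needed only for $|\epsilon|\le\Lambda'/5$. There $v_a=1$ for a channel that stays open and $v_a=0$ for a closing one. So only the generators of closing channels contribute, and they give terms of the form allowed in $K$. Since $\chi_{\Lambda'/10}\chi_{\Lambda/10}=\chi_{\Lambda'/10}$, the old terms in $K$ keep their form. This establishes (4.2) at scale $\Lambda'$.

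**The remainder**

The new remainder is $\mathcal C_\lambda R+\mathcal E$. As long as $\|R\|_{[1]}\le\Lambda$, (3.3) gives

$$\|\mathcal E\|_{[2]}\le C\Lambda,\qquad\|\mathcal E\|_{[3]}\le C(\Lambda+\|R\|_{[2]}).$$

Put $r_{\rm o}=\|R_{\rm o}\|_\Lambda/(\Lambda\theta^3)$ and $r_{\rm d}=\|R_{\rm d}\|_\Lambda/(\Lambda\theta^4)$. The condition on $R$ reads $\theta^2(r_{\rm o}+r_{\rm d})\le1$. Using (2.10) we obtain

$$r_{\rm o}'\le L^{-1/2}r_{\rm o}+C,\qquad r_{\rm d}'\le L^{-1}r_{\rm d}+C(1+r_{\rm o}).$$

Both sequences are bounded independently of the number of steps. The condition on $R$ therefore persists if $\Gamma/\Delta$ is small.

**The levels**

For a channel that stays open, replacing $\xi_a$ by $s_a\epsilon$ in (4.4) costs $O(\Gamma|E_a|/\Lambda)$. By (4.3) these errors have the sum $O(\Gamma)$. The constant in (4.3) enters this sum only multiplied by $\Gamma/\Delta$. The main terms telescope to $\int_0^\infty J(\pm\epsilon)(1-\chi_\Lambda^2)\,d\epsilon/\epsilon=I_\pm(\Lambda)+O(\Gamma)$. A closing step contributes $O(\Gamma)$.

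Up to $O(\Gamma)$, the level $E_a$ at scale $\Lambda$ is thus the right-hand side of (4.1), with each argument $\Delta_{a'}$ replaced by $\max(\Lambda,\Delta_{a'})$. Since $|I_\pm(E)-I_\pm(E')|\le(\Gamma/\pi)|\ln(E/E')|$, this proves (4.3) and completes the induction. The values of $\mu$ and $\|W-1\|$ in the individual steps form a geometric series with sum $O(\sqrt{\Gamma/\Delta})$.

**Exact decoupling**

At $\Lambda=\Delta$ both channels are closed, $E_a=\Delta_a+O(\Gamma)$ and $\|K+R\|_\Delta\le C\Gamma$. The only remaining off-diagonal term is

$$R_{\rm o}=\tfrac12\sum_{a,\sigma}\big(PRX^\dagger_{a\sigma}\,X_{a\sigma}+{\rm h.c.}\big),$$

and it is of kind (i). We apply Lemma 2 with $\lambda=\Delta/2$, plain counting and $\theta=\Gamma/\Delta$. It replaces $R_{\rm o}$ by a term of norm at most $C(\Gamma/\Delta)\|R_{\rm o}\|_\Delta$. On iteration, the perturbations and the unitaries converge geometrically in norm, and the constants $\mu$ are summable. Hence (2.4) and (2.5) pass to the limit. The limiting Hamiltonian commutes with $P$, and its remainder is still $O(\Gamma^2/\Delta)$.

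The block $Q_1+Q_2$ now begins at least $\Delta-C\Gamma$ above the bottom of the block $P$. By (2.2) its relative thermal weight is at most $e^{-\beta(\Delta-C\Gamma)}$. We may therefore omit it.

In the block $P$, channel $a$ contributes $\frac12\sum_{\sigma\sigma'}:\!\Psi^\dagger_{a\sigma}(\chi_{\Delta/10}/\xi_a)X_{a\sigma}X^\dagger_{a\sigma'}\Psi_{a\sigma'}(\chi_{\Delta/10})\!:+\,{\rm h.c.}$ to $K$. Replacing the frozen $E_a$ by $\Delta_a$ changes this by at most $C\Gamma\Delta|E_a-\Delta_a|/\Delta_a^2\le C\Gamma^2/\Delta$. In terms of the impurity spin $\vec S$, the result is

$$K_{\rm ex}=\frac12\sum_{k,q,\sigma,\sigma'}V_kV_q\,\chi_{\Delta/10}(\epsilon_k)\chi_{\Delta/10}(\epsilon_q)\,\big[M(\epsilon_k)+M(\epsilon_q)\big]_{\sigma\sigma'}:\!c^\dagger_{k\sigma}c_{q\sigma'}\!:,$$

$$M(\epsilon)=\frac{\vec\sigma\cdot\vec S+\frac12}{\Delta_1+\epsilon}+\frac{\vec\sigma\cdot\vec S-\frac12}{\Delta_2-\epsilon}.\tag{4.5}$$

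We have proved the following.

**Theorem 1.** *For each $n\ge6$ there are $c,C>0$ with the following property. Let $J$ be any bounded hybridization function with compact support, and let (4.1) have a positive solution with $\Gamma\le c\Delta$. Then $H_A$ is equivalent below $c\Delta$, with $\mu\le C$, to a Hamiltonian on the singly occupied subspace,*

$$H_{\rm eff}=H_0+e+K_{\rm ex}+R,\qquad\|R\|_\Delta\le C\,\Gamma^2/\Delta.$$

*The unitary satisfies $\|W-1\|\le C\sqrt{\Gamma/\Delta}$.*

The operator $R$ contains all higher interactions. By (2.6),

$$\|[\psi^\#_\sigma(f),R]\|\le C\Big(\frac\Gamma\Delta\Big)^{3/2}\int J(\epsilon)\,|f(\epsilon)|\,(1+|\epsilon|/\Delta)^{-n}d\epsilon.\tag{4.6}$$

The coupling of a band state to $R$ is thus bounded at every energy, including the impurity levels. Beyond $\Delta$ it decays with any prescribed power.

**Symmetric model.** For even $J$ and $\epsilon_d=-U/2$, (4.1) is solved by $\Delta_1=\Delta_2=U/2$. The cutoff is of order $U$, however large $D$ is.

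**Valence fluctuation regime.** For a flat band with $\Delta_1\ll\Delta_2<D$ one finds $\Delta_2=U-\Delta_1$ and $\Delta_1=-\epsilon_d-(\Gamma/\pi)\ln(\Delta_2/\Delta_1)$. This is Haldane's level, given in Eq. (4.21) of [4]. It sets both the exchange and the cutoff.

## 5 The induced interaction at the Kondo scale

The term $R$ is small compared with the exchange, but its bound is far larger than $T_K$. We now show that $R$, and the energy dependence of (4.5), can be absorbed into two coupling constants. From here on we assume

$$|J(\epsilon)-J(0)|\le\kappa J(0)\min(1,|\epsilon|/\Delta),\tag{5.1}$$

and all constants may depend on $\kappa$. Flat and semicircular bands with $D\ge\Delta$ satisfy (5.1) with $\kappa=1$. No smoothness away from the Fermi level is required.

The ordinary Kondo interaction with cutoff $\Lambda$ and couplings $x=(g,w)$ is

$$K_\Lambda(x)=\frac1{J(0)}\sum_{\sigma,\sigma'}(M_x)_{\sigma\sigma'}:\!\psi^\dagger_\sigma(\chi_\Lambda)\psi_{\sigma'}(\chi_\Lambda)\!:,\qquad M_x=\tfrac g2\,\vec\sigma\cdot\vec S+w.$$

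At the Fermi level, (4.5) corresponds to

$$g_*=2J(0)\Big(\frac1{\Delta_1}+\frac1{\Delta_2}\Big),\qquad w_*=\frac{J(0)}2\Big(\frac1{\Delta_1}-\frac1{\Delta_2}\Big).\tag{5.2}$$

By (5.1), $g_*$ is comparable to $\Gamma/\Delta$. We put $T_K=\Delta e^{-1/g_*}$. The customary prefactor $\sqrt{g_*}$ makes no difference at the accuracy of (1.2).

**Marginal and irrelevant parts**

Let $\Lambda\le\Delta$. Let $A$ be a self-adjoint operator on the range of $P$ that conserves spin and charge, with $\|A\|_\Lambda<\infty$. The kernel $k$ of its bilinear part is defined by

$$\big\langle\{\psi_\sigma(f),[A,\psi^\dagger_{\sigma'}(f')]\}\big\rangle_0=\iint J(\epsilon)J(\epsilon')\,\bar f(\epsilon)\,k_{\sigma\sigma'}(\epsilon,\epsilon')\,f'(\epsilon')\,d\epsilon\,d\epsilon'.$$

Near the Fermi level $J\ge J(0)/2$. On a cell of $\mathcal F_\ell$ in this region, the $n$ orthonormal polynomials are bounded by $C_0\sqrt{\ell/(\Gamma\Lambda)}$. Their derivatives obey the same bound with an extra factor $\ell/\Lambda$. Together with (2.8), this shows that the kernels $k_\ell$ of $A_{(\ell)}$ converge uniformly near the origin. For large $\ell$,

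$$|k-k_\ell|\le C_0\,\ell^{4-n}\|A\|_\Lambda/(\Gamma\Lambda).\tag{5.3}$$

The origin lies inside a cell, so $k$ is continuous at $(0,0)$. By rotation invariance, $J(0)k(0,0)=M_x$ for some $x$ with $|x|\le C\|A\|_\Lambda/\Lambda$. We obtain a bounded linear decomposition

$$A=e+K_\Lambda(x)+\Lambda\rho,\tag{5.4}$$

where $\langle\rho\rangle_0=0$ and the kernel of $\rho$ vanishes at $(0,0)$. We call such a $\rho$ *irrelevant*. The map $\mathcal C_{\Lambda'}$ preserves this property.

**Lemma 3.** *For irrelevant $\rho$ one has $\|\mathcal C_{\Lambda'}\rho\|_{\Lambda'}\le C_0L^{-2+4/(n-1)}\|\rho\|_\Lambda$.*

*Proof.* Let $\|\rho\|_\Lambda=1$, and choose $\ell$ within a factor 3 of $L^{2/(n-1)}$. For large $L$ the support of $\chi_{\Lambda'}$ lies in the central cell. Then $\mathcal C_{\Lambda'}\rho_{(\ell)}$ is a normal-ordered polynomial in only $n$ orbitals per spin, each of norm at most $C_0\sqrt{\ell/L}$. Its coefficients are expectations of multiple graded commutators of $\rho_{(\ell)}$, so they are bounded by $C_0$. We estimate it degree by degree.

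- The constant term is $O(\ell^{3-n})$ by (2.8).
- In the bilinear term we replace each polynomial by its value at $\epsilon=0$, with an error $O(\ell^2/L^2)$. What remains is $O(\ell^{4-n}/L)$ by (5.3).
- The terms of degree four or more are $O(\ell^2/L^2)$.

With (2.8) this gives $\|\mathcal C_{\Lambda'}\rho\|\le C_0(\ell^{3-n}+\ell^2/L^2)$, which is the required bound on the operator norm.

To bound $\mathcal L_{\Lambda'}$, write $f=f_0+f_1$, where $f_0$ is the orthogonal projection of $f$ on the span of $\chi_{\Lambda'}$ and $\epsilon\chi_{\Lambda'}$. The lower bound on $J$ gives $\|f_0\|\le C_0p_{\Lambda'}(f)$, and hence $p_{\Lambda'}(f_1)\le C_0p_{\Lambda'}(f)$. For $|u|_\Lambda\le1$,

$$\langle\chi_{\Lambda'}f_1,u\rangle=\big\langle f_1,\chi_{\Lambda'}\,(u-u(0)-\epsilon u'(0))\big\rangle.$$

The function on the right has $|\cdot|_{\Lambda'}\le C_0L^{-2}$. Thus $p_\Lambda(\chi_{\Lambda'}f_1)\le C_0L^{-5/2}p_{\Lambda'}(f)$. We use the operator norm for $f_0$ and (2.9) for $f_1$, and find

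$$\mathcal L_{\Lambda'}(\mathcal C_{\Lambda'}\rho)\le C_0\big(\|\mathcal C_{\Lambda'}\rho\|+L^{-5/2}\big).\qquad∎$$

Given $0<\delta<1$, put $\alpha=\delta/3$ and choose $n$ with $4/(n-1)<\alpha$. Then choose $L$ so large that $\mathcal T=L\,\mathcal C_{\Lambda'}$, acting on irrelevant operators, has norm at most

$$q=\tfrac12L^{-1+\alpha}\le\tfrac14.$$

**The exact recursion**

Let $H=H_0+e+K_\Lambda(x)+\Lambda\rho$. Put $y=(x,\rho)$, and use plain counting with $\theta=\|y\|=|x|+\|\rho\|_\Lambda$.

The kernel of $K_\Lambda-K_{\Lambda'}$ is $M_x/J(0)$ times

$$\gamma(\epsilon,\epsilon')=\chi_\Lambda(\epsilon)\chi_\Lambda(\epsilon')-\chi_{\Lambda'}(\epsilon)\chi_{\Lambda'}(\epsilon').$$

Its resonant part is $\gamma_r=\gamma\,\chi(8(\epsilon-\epsilon')/\Lambda')$. Let $K_r$ and $\eta$ be the normal-ordered bilinears whose kernels are $M_x/J(0)$ times $\gamma_r$ and $(\gamma-\gamma_r)/(\epsilon-\epsilon')$, respectively.

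Both kernels are smooth and compactly supported. Their Fourier series, multiplied by smooth cutoffs, express them as rapidly convergent sums of products. Hence $\|\eta\|_\Lambda\le C|x|$. On the support of $\gamma_r$, both energies have the same sign and modulus at least $3\Lambda'/4$. So $K_r$ is of kind (ii), with $\lambda=\Lambda'/2$. We have

$$e^\eta He^{-\eta}=H_0+e+K_{\Lambda'}+K_r+\Lambda\rho+\tfrac12[\eta,K_\Lambda+K_{\Lambda'}+K_r]+O\big(\Lambda(|x|^3+|x|\,\|\rho\|_\Lambda)\big).\tag{5.5}$$

By Lemma 2 we remove $K_r$ and replace $\rho$ by $\mathcal C_{\Lambda'}\rho$. The errors are $O(\Lambda\theta^2|x|)$ and $O(\Lambda\theta\|\rho\|_\Lambda)$, and the equivalence holds below $c\Lambda'$ with $\mu\le C\theta$. Decomposing the result by (5.4) at scale $\Lambda'$ gives

$$x'=x+\mathcal N_1(y),\qquad\rho'=\mathcal T\rho+\mathcal N_2(y),\qquad e'=e+\Lambda\mathcal N_3(y).\tag{5.6}$$

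The maps $\mathcal N$ depend on the scale and vanish at $y=0$. By the last part of Lemma 2 and the commutator expansion (5.5), they satisfy, uniformly in the scale,

$$\|\mathcal N(y)-\mathcal N(\hat y)\|\le C\max(\|y\|,\|\hat y\|)\,\|y-\hat y\|.\tag{5.7}$$

The leading part of $\mathcal N_1$ comes from the single contractions in the commutator in (5.5), taken at zero external energies. Since $\gamma_r(0,\epsilon)=0$, they change $M_x$ by

$$-j_+M_x^2+j_-\widetilde{M}_x,\qquad j_\pm=\int_0^\infty\frac{J(\pm\epsilon)}{J(0)}\,(\chi_\Lambda^2-\chi_{\Lambda'}^2)\,\frac{d\epsilon}\epsilon=\ln L+O(\Lambda/\Delta).$$

Here $\widetilde M_x$ is $M_x^2$ with the order of the Pauli matrices reversed. One has $S^aS^b\sigma^a\sigma^b=\frac34-\vec\sigma\cdot\vec S$ and $S^aS^b\sigma^b\sigma^a=\frac34+\vec\sigma\cdot\vec S$. Therefore $\widetilde M_x-M_x^2=\frac12g^2\,\vec\sigma\cdot\vec S$, and

$$\mathcal N_1(y)=(g^2\ln L,\,0)+O\big(|x|^2\Lambda/\Delta+\|y\|\,(|x|^2+\|\rho\|_\Lambda)\big).\tag{5.8}$$

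**The range of weak coupling**

Start from $H_{\rm eff}$ and let $\Lambda_j=\Delta L^{-j}$. Theorem 1 gives $x_0=(g_*,w_*)+O(g_*^2)$ and $\|\rho_0\|\le Cg_*$. Let $j_*$ be the largest integer with $j_*\ln L\le(1-\alpha)/g_*$. We claim that

$$\|y_j\|\le C_1g_*\qquad\text{for }j\le j_*.\tag{5.9}$$

Suppose this holds before step $j$. Let $C'$ denote constants that may depend on $C_1$. By (5.6) and (5.7), $\|\rho_i\|\le Cq^ig_*+C'g_*^2$ for $i\le j$. The error in (5.8) at step $i$ is then at most $C'(2^{-i}g_*^2+g_*^3)$. These errors sum to at most $C'g_*^2$. With $\bar g=g_*+C'g_*^2$ we get

$$|w_j-w_*|\le C'g_*^2,\qquad0<g_j\le\bar g+\ln L\sum_{i<j}g_i^2.$$

Comparison with the differential equation $\dot g=g^2\ln L$ gives

$$g_j\le\frac{\bar g}{1-\bar g\,j\ln L}\le\frac{2g_*}\alpha$$

for small $g_*$. So $\|y_j\|\le(C+3/\alpha)g_*$, with $C$ independent of $C_1$. This proves (5.9).

**Matching to a Kondo model**

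We look for a second solution $y_j+z_j$ of (5.6) that starts with no irrelevant part and has the same $x$ at $j=j_*$. Put $\delta\mathcal N_i=\mathcal N(y_i+z_i)-\mathcal N(y_i)$. The conditions on $z_j=(z^x_j,z^\rho_j)$ are

$$z_j^x=-\sum_{i=j}^{j_*-1}\delta\mathcal N_{1,i},\qquad z_j^\rho=-\mathcal T^j\rho_0+\sum_{i<j}\mathcal T^{j-1-i}\,\delta\mathcal N_{2,i},\tag{5.10}$$

where powers of $\mathcal T$ denote products over successive scales.

Use the norm $\max_j(2q)^{-j}\|z_j\|$ and the ball of radius $2\|\rho_0\|$. By (5.7) and (5.9), the right-hand side of (5.10) has Lipschitz constant at most

$$Cg_*\big((1-2q)^{-1}+q^{-1}\big)\le\tfrac12.$$

It maps $z=0$ to a sequence of norm at most $\|\rho_0\|$. Hence it has a fixed point in the ball, and

$$\|z_j\|\le Cg_*(\Lambda_j/\Delta)^{1-\alpha},\qquad|z_0^x|\le Cg_*^2.$$

The second solution starts from the ordinary Kondo Hamiltonian

$$H_K=H_0+e_K+K_\Delta(g,w),\qquad(g,w)=x_0+z_0^x.$$

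Choose $e_K$ so that the two additive constants agree at $j_*$. At step $j$ they then differ by at most $C\sum_{i\ge j}\Lambda_i\|z_i\|$.

Let $H_j^A$ and $H_j^K$ be the two Hamiltonians at step $j$. They are equivalent below $c\Lambda_j$ to $H_A$ and $H_K$, respectively, with $\mu\le C+Cj_*g_*\le C$. Moreover

$$\|H^A_j-H^K_j\|\le Cg_*\Lambda_j(\Lambda_j/\Delta)^{1-\alpha}.\tag{5.11}$$

Let $W_A,W_K$ be the unitaries of the two equivalences, and put $W=W_K^\dagger W_A$. From (2.2) and (2.5),

$$|F_A-F_K|+T\|\omega_A(W^\dagger\cdot W)-\omega_K\|\le C\Lambda_j(\Lambda_j/\Delta)^{1-\alpha}+CTe^{-c\Lambda_j/T}.$$

For $T\le\Delta$ put $t=\max(T,T_K)/\Delta$, and take the smallest $\Lambda_j\ge\Delta t^{1-\alpha}$. Then $j\le j_*$. The first term is at most $C\Delta t^{2-3\alpha}$. The second is at most $C\Delta t\exp(-ct^{-\alpha})\le C\Delta t^2$. This proves our main result.

**Theorem 2.** *For every $0<\delta<1$ and every $\kappa$ there are $c,C>0$ with the following property. Let (4.1) have a positive solution with $\Gamma\le c\Delta$, and let $J$ satisfy (5.1). Then there is a Kondo Hamiltonian $H_K=H_0+e_K+K_\Delta(g,w)$ with*

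$$|g-g_*|+|w-w_*|\le Cg_*^2$$

*such that the following statements hold.*

*(a) Let $\Lambda_j=\Delta L^{-j}\ge\Delta(T_K/\Delta)^{1-\delta/3}$ with $j\ge0$. Then $H_A$ and $H_K$ are equivalent below $c\Lambda_j$ to Hamiltonians that differ in norm by at most $Cg_*\Delta(\Lambda_j/\Delta)^{2-\delta/3}$.*

*(b) For every $0<T\le\Delta$ there is a unitary $W$, the same for all $T\le T_K$, such that*

$$|F_A(T)-F_K(T)|+T\,\|\omega_A(W^\dagger\cdot W)-\omega_K\|\le C\Delta\left(\frac{\max(T,T_K)}\Delta\right)^{2-\delta}.\tag{5.12}$$

The recursion stops above $T_K$, while the coupling is still weak. At that scale the difference (5.11) is already far smaller than $T_K$. For this reason the theorem covers the crossover to strong coupling, although neither model has been solved there. At $T=T_K$ the two states differ in norm by at most $Ce^{-(1-\delta)/g_*}$. They remain close as long as $T\gg\Delta(T_K/\Delta)^{2-\delta}$.

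## 6 Comparison with other methods I (unitary transformations)

The transformations of [2] and [4] aim to block-diagonalize (1.1) at all energies. They must therefore divide by $\xi_a$ where it vanishes. This produces poles in [2] and logarithmic singularities in [4]. A resonant term, however, connects a charge excitation to a band excitation of nearly the same energy, so both ends lie high in the spectrum. Case (ii) of Lemma 2 uses this fact to remove the term without a small denominator. We give up equivalence at energies of order $\Delta$, where the Anderson model has real charge excitations.

For the Kondo regime, Kehrein and Mielke concluded from their truncated equations that the exchange has no poles, contains the renormalized levels, and is cut off at the charge excitation energy. Theorem 1 and (4.6) establish these three properties for the complete interaction of our construction. Theorem 2 supplies the estimate that was missing in [4]: up to the error (5.12), the higher interactions only shift $g$ and $w$ by $O(g^2)$. Such a shift multiplies $e^{-1/g}$ by a bounded factor, so the effective band width is $\Delta$ up to a bounded factor.

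In contrast to [6], we treat a filled Fermi sea and bound the higher terms. In contrast to [9], we need no gap. The norm of the hybridization, which is of order $\sqrt{\Gamma D}$, may even be much larger than $U$.

## 7 Comparison with other methods II (scaling and exact solutions)

Equation (4.4) is Haldane's scaling equation [3], and the leading term of (5.8) is Anderson's [17]. Here both are parts of an exact recursion with bounded remainders. An exact recursion is also known for a hierarchical version of the Kondo model [21], where it reaches strong coupling. That model has no charge fluctuations and no ordinary conduction band.

The Bethe ansatz [12] gives more detailed information for the integrable band, including the numerical prefactor of $T_K$. Theorem 2 applies to every hybridization satisfying (5.1), and it compares Hamiltonians and states as well as free energies.

Rigo and Mitchell [11] observed numerically that a Kondo model with a suitably chosen exchange reproduces the low-temperature free energy of the Anderson model. Theorem 2 proves that suitable couplings exist and bounds the mismatch. Recent algorithms compute impurity free energies with guaranteed precision [22], but they do not identify an effective spin Hamiltonian.

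## 8 Conclusions

We have eliminated the hybridization of the Anderson model exactly at low energies, for an arbitrary bounded hybridization function and uniformly in $U$ and $D$. *If the hybridization is regular at the Fermi level, the Anderson model in the Kondo regime agrees with an ordinary Kondo model of cutoff $\Delta$. At the Kondo temperature the relative error is at most of order $(T_K/\Delta)^{1-\delta}$.*

The result has several limits. We have not evaluated the constants, so we do not know how small $\Gamma/\Delta$ must be in practice. The $O(g^2)$ correction to the exchange is fixed by (5.10), but we have not computed its coefficient. The mixed valence regime, which [4] treats approximately, lies outside our assumptions. Dynamical correlation functions would also require following the observables through the transformation.
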